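\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\gpm}{\texttt{GPM}}
\newcommand{\snr}{\tilde{\Delta}^2}
\newcommand{\He}{\mathsf{H}}
\newcommand{\Tr}{\mathsf{T}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Minimax Optimal Clustering of Bipartite Graphs by Counting Wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
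The rows of a sparse bipartite graph can often be clustered even when its columns are too numerous and too sparse to be clustered themselves. \citet{BT} showed that a generalized power method does this with an exponentially small error under the Bipartite Stochastic Block Model, and that the exponent is minimax optimal up to a factor depending on the number of communities. Their upper bound rests on spectral norm inequalities for random matrices, and their lower bound on a truncation of posterior distributions. We give short elementary proofs of both. The upper bound uses only that the Gram matrix is nonnegative and that small sets of rows span few paths of length two. It retains the exponent, the basin of attraction and the dependence on the numbers of communities. The lower bound follows from an exact product formula for a pair of columns.
\end{abstract}

\section{Introduction}

Many data sets record relations between two kinds of objects, such as users and items, or variables and constraints. They form bipartite graphs, and a basic task is to group the $n_1$ objects of the first kind according to their links with the $n_2$ objects of the second. The usual benchmark for this task is the Bipartite Stochastic Block Model (BiSBM), which has $K$ row communities, $L$ column communities and edge probabilities at most $p$.

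In the high-dimensional regime $n_2\gg n_1\log n_1$, most columns may have no neighbor at all. The information about the rows is then carried by \emph{wedges}, that is, by pairs of rows attached to a common column. Each row lies in about $n_1n_2p^2$ wedges. For $K=L=2$, \citet{NST} proved that exact recovery is possible once this number exceeds a large multiple of $\log n_1$. \citet{BT} treated general $K$ and $L$. Their main theorem states that a generalized power method (\gpm), started close enough to the truth, misclusters at most a fraction $\exp(-(1-o(1))\snr)$ of the rows. Here $\snr$ is an explicit multiple of $n_1n_2p^2/(KL^2)$. They also proved a minimax lower bound.

The difficult part of their upper bound is the spectral norm of the noise in the hollowed Gram matrix, whose entries are sparse and dependent. We show that this norm is not needed. Inside the basin of attraction of their theorem, the mislabelled rows are so few that their influence can be bounded without any cancellation. It is enough to count the wedges that join them.

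\subsection{Main contributions}
\begin{itemize}
\item We prove the guarantee for \gpm\ \citep[Theorem 2]{BT} from one deterministic inequality, one scalar Chernoff bound and one counting lemma (Theorem \ref{thm:main}). No random matrix theory is involved. The only tool beyond Markov's inequality is the Efron--Stein inequality, which serves to make the failure probability polynomially small. The $o(1)$ in the exponent disappears.

\item We prove the minimax lower bounds \citep[Theorems 3 and 4]{BT} by a single non-asymptotic argument valid for all $K=L\geq2$ (Theorem \ref{thm:minimax}).

\item We make explicit a restriction on the density that is used in the original proof of the upper bound but is missing from its statement. We prove the theorem under a weaker restriction, and show by examples that the statement is false without one (Remark \ref{rmk:implicit} and Appendix \ref{app:examples}).
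\end{itemize}

\subsection{Related work}
The analysis of \citet{BT} verifies three conditions in the framework of \citet{GZ}. It does so by adapting the moment methods of \citet{CHZ} and \citet{BvH}. For two communities, \citet{NST} rely on a matrix Bernstein inequality. Later work concerns exact recovery by the spectral method. \citet{Braun} combines the Feige--Ofek argument with a leave-one-out analysis, for fixed $K,L$ and $n_2\gtrsim n_1\log^2n_1$. \citet{Qing} allows degree heterogeneity under stronger density conditions. All of these works control a spectral norm. The closest to our Lemma \ref{lem:sparse} is the discrepancy property of the Gram matrix, which \citet{Braun} derives as one step towards such a bound.

Our ingredients have well-known sources. The principle that local updates halve the error because small sets span few edges is due to \citet{AK}, and has been used for the ordinary block model, for example by \citet{YP}. Bounding an upper tail by counting disjoint tuples goes back to \citet{ET}. We use the version with bounded overlaps, as in \citet{JR} and \citet{Warnke}, and include its short proof. Lemma \ref{lem:oracle} is a Chernoff computation of the same kind as Lemma 6 of \citet{BT}. The lower bound uses Assouad's method \citep{Tsybakov}, and the product formula behind it is an instance of the multiplicativity of $\chi^2$-information along symmetric binary channels \citep[see][]{AB}. Our contribution is to show that these elementary ideas suffice for the full results.

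\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $\calB(p)$ for the Bernoulli law, and $\norm{\cdot}$ for the Euclidean or spectral norm. Limits are taken as $n_1\to\infty$, and all parameters other than $\alpha$ may depend on $n_1$. The relation $x\lesssim y$ means that $x\leq Cy$ for $n_1$ large enough. The constant $C$ may depend on $\alpha$ and on the constants implicit in the hypotheses. We write $x\asymp y$ if $x\lesssim y\lesssim x$.

\section{The statistical framework}

Row labels $z\in[K]^{n_1}$, with $K\geq2$, and column labels $z'\in[L]^{n_2}$ define communities $\calC_1,\dots,\calC_K$ and $\calC'_1,\dots,\calC'_L$. Given $\Pi\in[0,1]^{K\times L}$, the adjacency matrix $A$ of the BiSBM has independent entries $A_{ij}\sim\calB(\Pi_{z_iz'_j})$. Let $p$ be the largest entry of $\Pi$. We work under the three assumptions of \citet{BT}.

\begin{assumption}[Approximately balanced communities]\label{ass:1}
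For a constant $\alpha\geq1$, all the ratios $K|\calC_k|/n_1$ and $L|\calC'_l|/n_2$ lie in $[1/\alpha,\alpha]$.
\end{assumption}

\begin{assumption}[Full rank connectivity matrix]\label{ass:2}
$\lambda_{\min}(\Pi\Pi^\top)\gtrsim p^2$.
\end{assumption}

\begin{assumption}[Diagonal dominance]\label{ass:3}
For some $\beta>0$, some $\eta\geq1$ and all $a\neq k$,
\[(\Pi\Pi^\top)_{aa}-\alpha^2(\Pi\Pi^\top)_{ak}\geq\beta p^2,\qquad(\Pi\Pi^\top)_{aa}-\alpha^{-2}(\Pi\Pi^\top)_{ak}\leq\eta\beta p^2.\]
\end{assumption}

Assumption \ref{ass:2} forces $K\leq L$. Let $\theta_k=(\Pi_{kz'_j})_{j\in[n_2]}$ be the mean of a row in $\calC_k$, and set
\[m=\frac{n_1}{\alpha K},\qquad D=\frac{\beta n_2p^2}{\alpha L},\qquad Q=\max_k\norm{\theta_k}^2,\qquad R=\max_{a\neq k}\norm{\theta_a-\theta_k}^2.\]
By Assumption \ref{ass:1}, every $|\calC_k|$ is at least $m$, and $\langle\theta_a,\theta_k\rangle$ is within a factor $\alpha$ of $\frac{n_2}{L}(\Pi\Pi^\top)_{ak}$. Assumption \ref{ass:3} therefore gives
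\begin{equation}\label{eq:gap}
D\leq\langle\theta_a,\theta_a-\theta_k\rangle\leq\alpha^2\eta D\qquad(a\neq k).
\end{equation}
Adding \eqref{eq:gap} for $(a,k)$ and $(k,a)$ bounds $\norm{\theta_a-\theta_k}^2$ on both sides. This squared distance is also at least $\frac{2n_2}{\alpha L}\lambda_{\min}(\Pi\Pi^\top)$. Hence
\begin{equation}\label{eq:QR}
D\leq Q\leq n_2p^2,\qquad 2D\leq R\leq\min(n_2p^2,\,2\alpha^2\eta D),\qquad R\gtrsim D/\beta.
\end{equation}
The signal-to-noise ratio of \citet{BT}, and its truncation at the level of exact recovery, are
\begin{equation}\label{eq:snr}
\snr=\frac{\beta^2n_1n_2p^2}{12e\,\alpha^3KL^2}=\frac{mD^2}{12e\,n_2p^2},\qquad J=\min(\snr,\log n_1).
\end{equation}

\paragraph{Symmetric BiSBM.} This is the case where $K=L$ and $\Pi$ has diagonal entries $p$ and off-diagonal entries $q<p$.

\paragraph{Error criterion.} The misclustering rate is $r(y,z)=n_1^{-1}\min_\pi|\{i:y_i\neq\pi(z_i)\}|$, where $\pi$ ranges over the permutations of $[K]$. It satisfies the triangle inequality. We also write $h(y)=|\{i:y_i\neq z_i\}|$, so that $r(y,z)\leq h(y)/n_1$.

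\section{Algorithm}

Let $B$ be the matrix $AA^\top$ with its diagonal replaced by zero, and let $B(i,S)=\sum_{i'\in S}B_{ii'}$. Algorithm \ref{alg:gpm} is the method of \citet{BT}, written row by row.

\begin{algorithm}[hbt!]
\caption{Generalized Power Method (\gpm)}\label{alg:gpm}
\textbf{Input:} The matrix $A$, the number $K$, and initial labels $z^{(0)}\in[K]^{n_1}$.
\begin{algorithmic}[1]
\For{$t=0,1,2,\dots$}
\State Let $\calC_k^{(t)}=\{i:z_i^{(t)}=k\}$ for $k\in[K]$.
\State For each row $i$, let $z_i^{(t+1)}$ be any $k$ that maximizes $B(i,\calC_k^{(t)})/|\calC_k^{(t)}|$.
\EndFor
\end{algorithmic}
\end{algorithm}

As in the original theorem, the accuracy of $z^{(0)}$ is a hypothesis, and we do not study how it is obtained. Our bounds hold for all sufficiently accurate initializations at once, so $z^{(0)}$ may be computed from $A$.

\section{Analysis of \gpm}

We first show that a row is misclustered only if it has a small margin under the true labels, or shares many wedges with the mislabelled rows. We state one condition against each possibility, deduce that the error contracts, and then verify the conditions. We use the parameters
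\begin{equation}\label{eq:param}
\gamma=\frac{D}{1200\,Q},\qquad h_0=\gamma m,\qquad\Lambda=mD,\qquad\ell=\log\frac{2n_1}{h_0},\qquad d=\Big\lfloor\frac{\Lambda}{1600\,\ell}\Big\rfloor.
\end{equation}
Here $h_0$ will be the radius of the basin of attraction and $d$ a threshold on column degrees.

\subsection{Error decomposition}
For $i\in\calC_a$ and $k\neq a$, define the oracle scores and the margin by
\[s_{ia}=\frac{B(i,\calC_a)}{|\calC_a|},\qquad s_{ik}=\frac{B(i,\calC_k)}{|\calC_k|},\qquad g_{ik}=(1-\gamma)s_{ia}-(1+\gamma)s_{ik}.\]
Let $y$ be a labelling whose set of errors $T=\{i':y_{i'}\neq z_{i'}\}$ has size at most $h_0$. Each community of $y$ then has a size within a factor $1\pm\gamma$ of the true one, and in particular is not empty. Since $B$ is nonnegative, the scores $\hat s_{ia},\hat s_{ik}$ computed from $y$ satisfy
\[(1+\gamma)\hat s_{ia}\geq s_{ia}-\frac{B(i,T)}{m},\qquad(1-\gamma)\hat s_{ik}\leq s_{ik}+\frac{B(i,T)}{m}.\]
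Multiply the first inequality by $1-\gamma$ and the second by $1+\gamma$. If the update of $y$ gives row $i$ the label $k$, then $\hat s_{ik}\geq\hat s_{ia}$, and we obtain
\begin{equation}\label{eq:decomp}
g_{ik}\leq\frac{2B(i,T)}{m}.
\end{equation}

\subsection{Oracle error}
Call a column \emph{light} if it has at most $d$ neighbors. Call a row $i$ \emph{good} if all its neighbors are light and $g_{ik}>D/16$ for all $k\neq z_i$. Call it \emph{bad} otherwise. The number $b$ of bad rows does not depend on the iterates.

\begin{condition}[few bad rows]\label{cond:oracle}
$2b<n_1e^{-J}\leq h_0$.
\end{condition}

\subsection{Contraction of the error at each step}
A \emph{wedge in} $U\subset[n_1]$ consists of two distinct rows $i,i'\in U$, unordered, and a column $j$ with $A_{ij}=A_{i'j}=1$. It is light if $j$ is light. Note that $B_{ii'}$ is the number of wedges in $\{i,i'\}$.

\begin{condition}[small sets are sparse]\label{cond:sparse}
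Every nonempty $U\subset[n_1]$ with $|U|\leq2h_0$ contains fewer than $\Lambda|U|/200$ light wedges.
\end{condition}

\begin{theorem}\label{thm:contract}
Suppose that Conditions \ref{cond:oracle} and \ref{cond:sparse} hold and that $h(z^{(0)})\leq h_0$. Then
\begin{equation}\label{eq:contract}
h(z^{(t+1)})\leq\tfrac12h(z^{(t)})+b\qquad\text{for all }t\geq0.
\end{equation}
In particular, $h(z^{(t)})\leq2b$ for all $t\geq\log_2n_1$.
\end{theorem}

\begin{proof}
Suppose that $h(z^{(t)})\leq h_0$, and let $T$ be the set of errors of $z^{(t)}$. By \eqref{eq:decomp}, every good row $i$ that is mislabelled by $z^{(t+1)}$ satisfies $B(i,T)>\Lambda/32$. We claim that there are at most $|T|/2$ such rows. This is clear if $T$ is empty.

Otherwise, if the claim fails, take a set $S$ of $\lceil|T|/2\rceil$ such rows and put $U=S\cup T$. Then $|U|\leq2h_0$ and $|U|\leq3|S|$. The sum $\sum_{i\in S}B(i,T)$ counts wedges in $U$, each at most twice. These wedges are light because the rows of $S$ are good. So $U$ contains at least $\Lambda|S|/64\geq\Lambda|U|/192$ light wedges, which contradicts Condition \ref{cond:sparse}.

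This proves \eqref{eq:contract} at step $t$. Since $2b\leq h_0$, it also gives $h(z^{(t+1)})\leq h_0$, and induction applies. Iterating yields $h(z^{(t)})\leq2^{-t}h_0+2b$. For $t\geq\log_2n_1$ the first term is less than one, while $h(z^{(t)})$ and $2b$ are integers.
\end{proof}

\subsection{Application to BiSBM}

\begin{theorem}\label{thm:main}
Let $A$ follow a BiSBM that satisfies Assumptions \ref{ass:1}, \ref{ass:2} and \ref{ass:3}, with $\beta\geq e^{-J/2}$. Suppose that
\begin{equation}\label{eq:hyp}
\tilde\Delta\to\infty,\qquad K^2L\leq\snr,\qquad KL=o(\log n_1),\qquad n_1n_2p^2\gtrsim KL\log n_1,
\end{equation}
and that
\begin{equation}\label{eq:density}
\text{either}\quad n_1p\leq\frac{K}{13}\qquad\text{or}\quad n_2\geq2\cdot10^4\,\frac{\alpha^3\eta^2}{K}\,n_1\log n_1.
\end{equation}
Then, with probability $1-O(n_1^{-1/5})$, the following holds for every $z^{(0)}$ with $h(z^{(0)})\leq h_0$ and every $t\geq\log_2n_1$:
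\[r(z^{(t)},z)\leq\exp(-\snr).\]
If moreover $\snr\geq\log n_1$, then $z^{(t)}=z$.
\end{theorem}

\begin{remark}[Comparison with the original statement]
The conditions \eqref{eq:hyp} are among the hypotheses of Theorem 2 of \citet{BT}. Their condition on the initialization is
\[l(z,z^{(0)})\leq\epsilon'\,\frac{\min(1,\beta^2)}{4\eta\alpha}\cdot\frac{n_1\Delta_{min}^2}{\alpha^3c(K,L)^2K}.\]
Here $\epsilon'$ is a small constant, $\norm{\Pi}\leq c(K,L)p$, and $l$ is a weighted Hamming distance whose smallest weight is $\Delta_{min}^2>0$. Thus $h(z^{(0)})\leq\epsilon'\beta n_1/(4\alpha^3c(K,L)^2K)$. On the other hand, $Q\leq\alpha n_2c(K,L)^2p^2/L$ gives $h_0\geq\beta n_1/(1200\,\alpha^3c(K,L)^2K)$. So their condition implies ours as soon as $\epsilon'\leq1/300$.
\end{remark}

\begin{remark}[Two implicit hypotheses]\label{rmk:implicit}
The original statement mentions neither \eqref{eq:density} nor a lower bound on $\beta$.
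\begin{itemize}
\item Its proof uses $n_1p=o(1)$, in Lemma 6 of that paper, and this implies the first alternative of \eqref{eq:density}. The second alternative goes beyond that proof. For instance, it covers every density in the regime $n_2\gg n_1\log n_1$ when $\eta$ is bounded. Appendix \ref{app:examples} shows that the theorem is false if \eqref{eq:density} is deleted.
\item The inequality $\beta\geq e^{-J/2}$ is automatic when $\beta$ is bounded away from zero, as it is in all their examples. Their proof also needs a lower bound on $\beta$, since it absorbs a factor $1/\beta$ into $\exp(o(\snr))$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under Conditions \ref{cond:oracle} and \ref{cond:sparse}, Theorem \ref{thm:contract} gives $h(z^{(t)})<n_1e^{-J}$. This is the claim if $J=\snr$, and it means $z^{(t)}=z$ if $J=\log n_1$. It remains to verify the two conditions. Throughout, $n_1$ is large.

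\paragraph{Size of the parameters.} By \eqref{eq:hyp} we have $J\to\infty$ and $K^2\leq KL\leq J$. Since $Q/D\leq\alpha L/\beta$, we have $n_1/h_0\lesssim KL/\beta\leq Je^{J/2}$. Therefore
\begin{equation}\label{eq:basin}
1\leq n_1e^{-J}\leq h_0\qquad\text{and}\qquad\ell\lesssim\log L+1/\beta.
\end{equation}
Next, \eqref{eq:density} implies
\begin{equation}\label{eq:linear}
400\,JpR\leq D^2.
\end{equation}
Indeed, in the first case, $J\leq\snr$ and $R\leq n_2p^2$ give $JpR\leq D^2mp/32\leq D^2/416$. In the second case, $J\leq\tilde\Delta\sqrt{\log n_1}$ and $R\leq2\alpha^2\eta D$ give $JpR\leq2\alpha^2\eta D^2\sqrt{m\log n_1/(32n_2)}\leq D^2/400$.

Finally, we claim that
\begin{equation}\label{eq:d}
d\gtrsim J\qquad\text{and}\qquad d/(n_1p)\to\infty.
\end{equation}
We have $\Lambda\asymp(L/\beta)\snr\asymp\beta n_1n_2p^2/(KL)$. So $\Lambda/J\gtrsim L/\beta$ and, by \eqref{eq:hyp}, $\Lambda/J\gtrsim\beta$. Taking the geometric mean also gives $\Lambda/J\gtrsim\sqrt L$. Hence $\Lambda/J\gtrsim\ell$, which is the first claim. By \eqref{eq:linear} and \eqref{eq:QR},
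\[\frac{\Lambda}{n_1p}=\frac{D}{\alpha Kp}\gtrsim\frac JK\cdot\frac RD\gtrsim\sqrt J\,(1+1/\beta).\]
Dividing by $\ell\lesssim(1+1/\beta)\log J$ gives the second.

\paragraph{Small sets.} Since $d\geq1$, Lemma \ref{lem:sparse} shows that Condition \ref{cond:sparse} fails with probability at most $1/n_1$.

\paragraph{Oracle error.} A given row is adjacent to a column with at least $d$ other neighbors with probability at most
\[n_2p\binom{n_1}{d}p^d\leq\frac{e\,n_1n_2p^2}{d}\Big(\frac{en_1p}{d}\Big)^{d-1}\leq e^{-3J}.\]
Here the first factor is $O(KL\ell/\beta)$, hence at most $e^J$, and the second is at most $e^{-4J}$ by \eqref{eq:d}. By \eqref{eq:basin} and \eqref{eq:linear}, Lemma \ref{lem:oracle} applies to each of the $K-1$ margins of the row. So the row is bad with probability at most $Ke^{-3J}\leq e^{-2J}$, and $\expec b\leq n_1e^{-2J}$. If $J\geq\frac15\log n_1$, Markov's inequality gives
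\[\prob(2b\geq n_1e^{-J})\leq2e^{-J}\leq2n_1^{-1/5}.\]

If $J<\frac15\log n_1$, we use the variance of $b$. The Efron--Stein inequality \citep[Theorem 3.1]{BLM} states the following: if $b$ is a square-integrable function of independent variables, and $b_j$ is any such function that does not involve the $j$th variable, then $\Var b\leq\sum_j\expec(b-b_j)^2$. Take the columns as variables, and let $b_j$ be the number of bad rows after column $j$ is set to zero. This operation affects only the $d_j$ neighbors of column $j$, and it affects no row if $d_j\leq1$. Hence $(b-b_j)^2\leq2d_j(d_j-1)$, and
\[\Var b\leq2n_1^2n_2p^2\lesssim n_1KL^2\snr/\beta^2\leq n_1J^3e^{J},\]
because now $J=\snr$. Chebyshev's inequality gives $\prob(2b\geq n_1e^{-J})\lesssim J^3e^{3J}/n_1\lesssim n_1^{-1/5}$. In both cases, by \eqref{eq:basin}, Condition \ref{cond:oracle} holds with the required probability.
\end{proof}

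\begin{remark}
The hypothesis $n_1n_2p^2\gtrsim KL\log n_1$ was used only to obtain $\Lambda/J\gtrsim\ell$. If $\beta\lesssim L/\log L$, this already follows from $\Lambda/J\gtrsim L/\beta$. The hypothesis can therefore be dropped when $L$ is bounded, and in the symmetric model, where $\beta\leq1$. The rate $\exp(-\snr)$ then holds however slowly $\tilde\Delta$ diverges. \citet{BT} identify the logarithm in their spectral norm bound as the obstacle to such a result.
\end{remark}

\section{Minimax lower bound}

Consider the symmetric BiSBM with given $p$ and $q$. Let $\Theta$ be the set of pairs $(z,z')$ such that, on each side, the community sizes differ by at most one.

\begin{theorem}\label{thm:minimax}
Let $K=L\geq2$, $n_1\geq2K$, $n_2\geq K$ and $0\leq q<p\leq1/32$. Then
\[\inf_{\hat z}\sup_{(z,z')\in\Theta}\expec\,r(\hat z,z)\geq\frac1{60}\exp\Big(-512\,\frac{n_1n_2p^2}{K^2}\Big),\]
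where the infimum is over all functions $\hat z$ of $A$.
\end{theorem}

\begin{remark}
This contains Theorems 3 and 4 of \citet{BT}. Their parameter space allows some imbalance, so it includes $\Theta$. Their regime forces $p=o(K/n_1)$, and $n_1\geq2K$ only excludes communities with a single row. With $x=n_1n_2p^2/K^2$, our bound is at least $e^{-513x}$ when $x\to\infty$. When $x$ is bounded it is a positive constant, where they obtain a constant divided by $K^3$. As in their paper, the exponent matches $\snr$ up to a factor of order $K$ when $\beta\asymp1$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:minimax}}
For laws $P,P'$ on a finite set, let
\[\He(P,P')=1-\sum\sqrt{PP'},\qquad\Tr(P,P')=\sum\frac{(P-P')^2}{P+P'},\]
with $0/0=0$. We use three elementary facts.
\begin{itemize}
\item The affinity $1-\He$ is multiplicative over products, so $\He$ is subadditive. Also $\He(\calB(p),\calB(q))\leq p$.
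\item We have $2\He\leq\Tr\leq4\He$, because $P+P'\leq(\sqrt P+\sqrt{P'})^2\leq2(P+P')$.
\item By the Cauchy--Schwarz inequality, $\sum\min(P,P')\geq\frac12(1-\He)^2$. So any test between two equally likely laws $P,P'$ errs with probability at least $\frac14(1-\He)^2$.
\end{itemize}

\paragraph{Step 1.} We define a prior on $\Theta$ by swapping labels. Fix a point of $\Theta$, and group the labels into couples $\{1,2\},\{3,4\},\dots$, leaving one out if $K$ is odd. For each couple $\{a,k\}$, form $\lfloor n_1/(2K)\rfloor$ disjoint pairs of rows, each with one row in $\calC_a$ and one in $\calC_k$. This gives $M\geq n_1/12$ row pairs in total. Match also the columns of $\calC'_a$ with those of $\calC'_k$. This gives at most $2n_2/K$ column pairs per couple, with at most one column left over.

Now swap the two labels in every row pair and every column pair, independently with probability $1/2$. Community sizes do not change. Let $\omega\in\{0,1\}^M$ record the row swaps, let $z^\omega$ be the resulting row labels, and let $P_\omega$ be the law of $A$ given $\omega$, averaged over the column swaps.

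\paragraph{Step 2.} We reduce to testing one swap. For any $\omega,\omega'$, at least half of each community of $z^\omega$ keeps its label in $z^{\omega'}$. So the identity permutation is optimal in the definition of $r$, and $r(z^\omega,z^{\omega'})=2\norm{\omega-\omega'}_1/n_1$. Given $\hat z$, let $\hat\omega$ minimize $r(\hat z,z^{\hat\omega})$. The triangle inequality gives
\[r(\hat z,z^\omega)\geq\tfrac12r(z^{\hat\omega},z^\omega)=\norm{\hat\omega-\omega}_1/n_1.\]
Given the other coordinates of $\omega$, each coordinate of $\hat\omega$ is a test between two equally likely laws. Averaging over the prior, we get
\begin{equation}\label{eq:assouad}
\sup_\Theta\expec\,r(\hat z,z)\geq\frac1{48}\min_{\norm{\omega-\omega'}_1=1}\big(1-\He(P_\omega,P_{\omega'})\big)^2.
\end{equation}

\paragraph{Step 3.} Let $\omega$ and $\omega'$ differ on the row pair $(i,i')$, which belongs to the couple $\{a,k\}$. Both $P_\omega$ and $P_{\omega'}$ are products over the column pairs and the unpaired columns. Their factors coincide for columns with labels outside $\{a,k\}$. The column left over in $\{a,k\}$, if there is one, has affinity at least $(1-p)^2$.

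Consider a column pair of the couple $\{a,k\}$. Under its two labellings, let $F_1,F_2$ be the laws of its entries outside rows $i,i'$. Let $G_1,G_2$ be the corresponding laws of its four entries in rows $i,i'$, under $\omega$. Swapping the two rows exchanges $G_1$ and $G_2$. So the factors of $P_\omega$ and $P_{\omega'}$ for this pair are
\[P=\tfrac12(F_1\otimes G_1+F_2\otimes G_2),\qquad P'=\tfrac12(F_1\otimes G_2+F_2\otimes G_1).\]
Since $P\pm P'=\frac12(F_1\pm F_2)\otimes(G_1\pm G_2)$, we obtain the identity
\[\Tr(P,P')=\tfrac12\,\Tr(F_1,F_2)\,\Tr(G_1,G_2).\]
The product laws $F_1,F_2$ differ in at most $4n_1/K$ coordinates, and $G_1,G_2$ differ in four. Hence
\[\He(P,P')\leq4\,\He(F_1,F_2)\,\He(G_1,G_2)\leq16p\min\Big(1,\frac{4n_1p}{K}\Big).\]

\paragraph{Conclusion.} Since $16p\leq1/2$, and $1-x\geq e^{-2x}$ on $[0,1/2]$, each of the at most $2n_2/K$ column pairs has affinity at least $\exp(-128n_1p^2/K)$. Thus
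\[1-\He(P_\omega,P_{\omega'})\geq(1-p)^2\exp(-256\,n_1n_2p^2/K^2).\]
The theorem follows from \eqref{eq:assouad}, because $(1-p)^4/48\geq1/60$. \qed

\section{Conclusion and future work}
The optimality of \gpm\ in the high-dimensional BiSBM has two elementary causes. Small sets of rows contain too few wedges to sustain an error, and a pair of columns is informative about a row only to the extent that the other rows reveal the labels of those columns. The counting argument depends on the nonnegativity of $B$, so signed edge weights would require a different idea. It would also be of interest to analyze an initialization by equally simple means.

\clearpage
\appendix
\begin{center}
\Large\textbf{Supplementary Material}
\end{center}

\section{Concentration inequalities}

\subsection{Wedges in small sets}

\begin{lemma}\label{lem:sparse}
If $d\geq1$, then Condition \ref{cond:sparse} holds with probability at least $1-1/n_1$.
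\end{lemma}

\begin{proof}
Fix $U$ of size $u$, with $1\leq u\leq2h_0$. Put $x=\Lambda u/200$ and $v=\lceil x/(4d)\rceil$, so that $v\geq2\ell u$ by \eqref{eq:param}. Let $Y$ be the number of ordered $v$-tuples of pairwise edge-disjoint wedges in $U$. The expected number of wedges in $U$ is at most $u^2Q/2$, and edge-disjoint wedges occur independently. Hence $\expec Y\leq(u^2Q/2)^v$.

Suppose that $U$ contains at least $x$ light wedges. A light wedge shares an edge with at most $2d$ wedges, itself included. If we choose $v$ edge-disjoint light wedges one at a time, then at most $2d(v-1)<x/2$ are excluded at any stage. So $Y\geq(x/2)^v$. By Markov's inequality, this event has probability at most
\[\Big(\frac{u^2Q}{x}\Big)^v=\Big(\frac{u}{6h_0}\Big)^v\leq\Big(\frac{u}{6h_0}\Big)^{2\ell u}\leq\Big(\frac{u}{en_1}\Big)^{2u}.\]
The last step uses $6h_0/u\geq e$, which gives $(6h_0/u)^\ell\geq(6h_0/u)\,e^{\ell-1}=12n_1/(eu)\geq en_1/u$. There are at most $(en_1/u)^u$ sets of size $u$, and
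\[\sum_{u=1}^{n_1}\Big(\frac{u}{en_1}\Big)^u\leq\frac1{n_1}\sum_{u\geq1}ue^{-u}\leq\frac1{n_1}.\qedhere\]
\end{proof}

\subsection{Control of the oracle error term}

\begin{lemma}\label{lem:oracle}
If $h_0\geq1$ and \eqref{eq:linear} holds, then $\prob(g_{ik}\leq D/16)\leq e^{-3J}$ for every row $i$ and every $k\neq z_i$.
\end{lemma}

\begin{proof}
Let $a=z_i$. Since $B$ has a zero diagonal, $-g_{ik}=\sum_jA_{ij}V_j$, where
\[V_j=\frac{1+\gamma}{|\calC_k|}\sum_{i'\in\calC_k}A_{i'j}-\frac{1-\gamma}{|\calC_a|}\sum_{i'\in\calC_a\setminus\{i\}}A_{i'j}.\]
All the variables $A_{ij}$ and $V_j$, for $j\in[n_2]$, are independent. We use twice that, for $\xi\sim\calB(\mu)$ and $x\leq1$,
\begin{equation}\label{eq:mgf}
\log\expec e^{x\xi}\leq\mu(e^x-1)\leq\mu(x+x^2).
\end{equation}

Let $\rho=8J/D$ and $\nu=0.26\,D/Q$. By \eqref{eq:snr} and \eqref{eq:QR}, $\rho/m\leq D/(4Q)\leq1/4$, and so $2\gamma+(1+\gamma)^2\rho/m\leq\nu$. Also $1/|\calC_a|\leq\gamma$, because $h_0\geq1$. Applying \eqref{eq:mgf} to each term of $V_j$ gives
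\begin{align*}
\log\expec e^{\rho V_j}&\leq\rho\,\theta_{kj}\Big(1+\gamma+(1+\gamma)^2\frac\rho m\Big)+\rho\,\theta_{aj}\Big(-1+2\gamma+\frac\rho m\Big)\\
&\leq\phi_j:=\rho\big(\theta_{kj}-\theta_{aj}+\nu(\theta_{kj}+\theta_{aj})\big).
\end{align*}
By \eqref{eq:linear} and $R\geq2D$, we have $\phi_j\leq2\rho p\leq1$. Since $\expec e^{\rho A_{ij}V_j}\leq\expec e^{\phi_jA_{ij}}$, a second use of \eqref{eq:mgf} gives
\[\log\expec e^{-\rho g_{ik}}\leq\sum_j\theta_{aj}(\phi_j+\phi_j^2)\leq\langle\theta_a,\phi\rangle+p\norm{\phi}^2.\]
By \eqref{eq:gap}, the first term is at most $\rho(-D+2\nu Q)=-0.48\,\rho D$. For the second, $2\nu\sqrt Q\leq0.52\sqrt D\leq0.37\sqrt R$, so \eqref{eq:linear} yields
\[p\norm{\phi}^2\leq p\rho^2\big(\sqrt R+2\nu\sqrt Q\big)^2\leq2p\rho^2R\leq0.04\,\rho D.\]
By Markov's inequality and $\rho D=8J$, we conclude that $\prob(g_{ik}\leq D/16)\leq e^{(1/16-0.44)\rho D}\leq e^{-3J}$.
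\end{proof}

\section{The density condition cannot be deleted}\label{app:examples}

This section is not used in the proofs. In both examples $K=2$, $\alpha=1$, $\beta=1/4$ and $z^{(0)}=z$, and $p$ is chosen so that $\snr=2\log n_1$. Both satisfy all the hypotheses written in Theorem 2 of \citet{BT}, which would therefore give exact recovery with probability $1-n_1^{-\Omega(1)}$. Those hypotheses include $n_2\gtrsim Ln_1\log n_1$. The first example shows that the constant in this condition cannot be arbitrary. The second shows that no constant suffices if $\eta$ is unbounded.

\paragraph{Isolated rows.} Take the symmetric model with $L=2$, $q=p/2$ and $n_2\sim c\,n_1\log n_1$. Then $n_2p$ is asymptotic to an absolute constant times $\sqrt c\,\log n_1$, so it is at most $\frac12\log n_1$ for a small constant $c$. The rows are then isolated independently, each with probability at least $n_1^{-1/2-o(1)}$. With probability tending to one, both communities contain an isolated row. All the scores of these rows vanish, so \gpm\ puts them together if ties are broken in favor of the smallest label.

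\paragraph{Unbounded $\eta$.} Let $L$ be odd, with $L\to\infty$ and $L\leq\log\log n_1$. Let $\Pi_{1l}=p/2$ and $\Pi_{2l}=p\indic_{\{l<L/2\}}$, so that $\eta=L-1$. Take $n_2\asymp L^{3/2}n_1\log n_1$. Then $n_1p\asymp L^{1/4}$ and $n_2p/L^2\asymp L^{-1/4}\log n_1$. Moreover,
\[\langle\theta_1,\theta_2-\theta_1\rangle=-\frac{n_2p^2}{4L},\qquad\norm{\theta_2-\theta_1}^2=\frac{n_2p^2}{4}.\]
Fix $i\in\calC_1$ and $i'\in\calC_2$. Let $\mathcal E$ be the event that $s_{i2}>s_{i1}$ and $s_{i'2}>s_{i'1}$. Let $\prob'$ be the law obtained by changing the mean of row $i$ to $\theta_1+\frac2L(\theta_2-\theta_1)$. Under $\prob'$, both score differences have mean at least $n_2p^2/(4L)$ and variance $O(n_2p^3)$. Since $n_2p/L^2\to\infty$, Chebyshev's inequality gives $\prob'(\mathcal E)\to1$. On the other hand,
\[\expec\Big(\frac{d\prob'}{d\prob}\Big)^2=\Big(1+\frac{(p/L)^2}{(p/2)(1-p/2)}\Big)^{n_2}\leq\exp\Big(\frac{4n_2p}{L^2}\Big)=n_1^{o(1)}.\]
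The Cauchy--Schwarz inequality now gives $\prob(\mathcal E)\geq n_1^{-o(1)}$. On $\mathcal E$, one update of the true partition puts $i$ and $i'$ in the same community, so $r(z^{(t)},z)$ cannot vanish at two consecutive times. The failure probability is therefore not polynomially small.

\end{document}
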